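\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathop{\mathbf{E}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\VP}{\mathrm{VP}}
\newcommand{\VNP}{\mathrm{VNP}}
\newcommand{\MVP}{\mathrm{MVP}}
\newcommand{\MVNP}{\mathrm{MVNP}}
\newcommand{\coeff}{\mathrm{Coeff}}

\title{A $2^n/\mathrm{poly}(n)$ Separation Between\\ Monotone $\VP$ and Monotone $\VNP$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We construct explicit multilinear polynomials $P_n(x_1,\ldots,x_n)$ that belong to monotone $\VNP$ and require monotone algebraic circuits of size $2^n/n^{O(1)}$. Size $O(2^n)$ always suffices, so this is optimal up to the polynomial factor. The previous bound, due to Srinivasan (2019), was $2^{\Omega(n)}$. The same polynomials have non-monotone depth-three circuits of polynomial size. Hence we also strengthen the $2^{\Omega(n)}$ separation between depth-three and monotone circuits of Cavalar, Fabris, Mukhopadhyay, Srinivasan and Yehudayoff (2025).
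\end{abstract}

\section{Introduction}

\emph{Algebraic Complexity} asks how many additions and multiplications it takes to build a given polynomial from variables and constants (see the survey~\cite{SY}). Its two basic classes were defined by Valiant~\cite{Valiant}. A sequence of polynomials is in $\VP$ if its degrees and algebraic circuit sizes grow polynomially. It is in $\VNP$ if it has the form
\[
P_n(x_1,\ldots,x_n)=\sum_{b\in\{0,1\}^{\mathrm{poly}(n)}}Q_n(x_1,\ldots,x_n,b)
\]
for a sequence $(Q_n)$ in $\VP$.

A circuit over $\mathbb{R}$ is \emph{monotone} if it uses no negative constants. Allowing only such circuits in the two definitions gives the classes $\MVP$ and $\MVNP$. Exponential lower bounds for monotone circuits go back to Schnorr~\cite{Schnorr} and to Jerrum and Snir~\cite{JS}. Their arguments depend only on the \emph{support} of the hard polynomial, that is, on which monomials occur in it. Yehudayoff~\cite{Yehudayoff} observed that no such argument can separate the two classes, because every polynomial in $\MVNP$ has the same support as one in $\MVP$.

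By taking the sizes of the coefficients into account, Yehudayoff proved a lower bound of $\exp(\tilde{\Omega}(\sqrt n))$ for a multilinear polynomial in $\MVNP$. Srinivasan~\cite{Srinivasan} improved this to $2^{\delta n}$ for a small constant $\delta>0$, which is the strongest separation we know of in the literature. On the other side, the recursion $P=P'+x_nP''$ computes every multilinear polynomial with non-negative coefficients in monotone size $O(2^n)$. We show that $\MVNP$ comes within a polynomial factor of this limit.

\begin{theorem}
\label{thm:main}
There is an explicit\footnote{Given $n$ and a monomial, its coefficient can be computed in time $n^{O(1)}$. The circuits in items 1 and 2 have rational constants and can be constructed in time $n^{O(1)}$.} sequence of multilinear polynomials $P_n(x_1,\ldots,x_n)$, with positive integer coefficients bounded by $n^{O(1)}$, that has the following properties.
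\begin{enumerate}
\item The sequence is in $\MVNP$.
\item $P_n$ has a non-monotone depth-three circuit of size $n^{O(1)}$.
\item Every monotone circuit for $P_n$ has size at least $2^n/n^{O(1)}$.
\end{enumerate}
\end{theorem}

The theorem should be compared with two other lines of work. The first seeks the largest explicit monotone lower bound, with no upper bound attached. Gashkov and Sergeev~\cite{GS} reached $2^{(1-o(1))n}$ using supports that contain no large sumset. One can get $2^n/n^{O(1)}$ by applying their criterion to the sumset extractors of Li~\cite{Li}. These bounds depend only on the support, so the polynomials involved lie outside $\MVNP$. What is new in Theorem~\ref{thm:main} is that item 3 holds together with item 1 or with item 2, and indeed with both.

The second line, begun by Valiant~\cite{Valiantneg}, compares monotone circuits with general ones. A monotone lower bound of $2^{\Omega(n)}$ for a polynomial in $\VP$ was proved by Chattopadhyay, Datta, Ghosal and Mukhopadhyay~\cite{CDGM}. Cavalar, Fabris, Mukhopadhyay, Srinivasan and Yehudayoff~\cite{CFMSY}, improving on~\cite{CDM}, obtained such a bound for a polynomial with small depth-three circuits. Items 2 and 3 raise the exponent to $n-O(\log n)$.

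The polynomial loss in our explicit construction is large: we prove the bound $2^n/n^{10^6}$ for large $n$, and have not optimized it. A probabilistic construction loses much less.

\begin{theorem}
\label{thm:random}
There is a sequence of $n$-variate multilinear polynomials in $\MVNP$ that have depth-three circuits of size $n^{O(1)}$ and require monotone circuits of size $\Omega(2^n/n^{9/2})$.
\end{theorem}

Cavalar et al.\ also proved a separation of $(\nu/k)^{\Omega(k)}$ for polynomials of constant degree $k$ in $\nu$ variables, and asked whether $\Omega(\binom{\nu}{k})$ is possible. We reach this bound up to a polylogarithmic factor.

\begin{theorem}
\label{thm:degree}
There is an absolute constant $C$ such that, for each fixed $k\geq2$, there are explicit $\nu$-variate multilinear polynomials of degree $k$ with the following properties. They require monotone circuits of size $\Omega(\nu^k/\log^C\nu)$, they have depth-three circuits of size $O(\nu\log^C\nu)$, and they are Boolean sums over monotone circuits of size $O(\nu\log^C\nu)$.
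\end{theorem}

We do not know whether the remaining factors in these three theorems can be removed.

\subsection{Proof Outline}

\paragraph{High level idea.}
The proof in~\cite{Srinivasan} starts from a lemma of Raz and Yehudayoff~\cite{RY}: a multilinear polynomial with a monotone circuit of size $s$ is a sum of about $s$ non-negative products $gh$, each of which splits the variables into two parts of size at least $n/3$. Every non-negative multilinear polynomial is a sum of $2^{\lceil n/3\rceil}$ such products, so this starting point cannot give Theorem~\ref{thm:main}.

We measure a factor by how its weight is distributed, and ignore the number of its variables. Call a non-negative polynomial \emph{spread} if each monomial carries less than a $1/t$ fraction of the sum of its coefficients, where $t=n^{O(1)}$. We show that a monotone circuit of size $s$ gives a decomposition
\begin{equation}
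\label{eq:outline}
P=\sum_j g_jh_j+R,
\end{equation}
where all the $g_j$ and $h_j$ are spread, and the coefficients of $R$ sum to at most $st^3$ times the largest coefficient of $P$. This is a weighted counterpart of the argument of Gashkov and Sergeev~\cite{GS}.

As in the discrepancy and corruption arguments of~\cite{RY,CDM}, we then apply a linear test to both sides. We construct a function $\Phi$ on monomials, with mean $0$ and standard deviation $r$, whose average is at most $r/3$ when monomials are weighted by any product of two spread polynomials. The coefficients of $P$ are $(\Phi+r)^2+r^2$, and with these weights the average of $\Phi$ is $2r/3$. The excess must come from $R$. This forces $R$ to be large, and hence $s\geq 2^n/n^{O(1)}$. (Squares were used as coefficients for related purposes in~\cite{HY,CFMSY}.)

\paragraph{Detailed outline.}
The function $\Phi$ is a sum of $r^2$ signs. Each sign is determined by one linear form in the exponent vector, taken modulo a number of polynomial magnitude. Under a product $gh$, the exponent vector is a sum of two independent random vectors, and the form becomes a sum $u+v$ of two independent residues.

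We take the forms from folded Reed--Solomon codes~\cite{GR,GUV} and read them modulo a prime $p$. Roughly speaking, for all but $o(r)$ of the $r^2$ forms, both $u$ and $v$ have min-entropy at least $0.49\log_2p$. The sign is a function of $(u+v)^3$, and the method of Bourgain~\cite{Bourgain} shows that it is almost unbiased at this entropy. It matters that $0.49<1/2$, since our analysis of the code gives $o(r)$ exceptions only below rate $1/2$. The plan of combining many bits, of which fewer than the square root are bad, comes from work on two-source extractors~\cite{CZ,BDT}. Our task is easier than theirs, because we need only the mean of the sum.

The depth-three circuit comes from interpolation. For membership in $\MVNP$ we reuse a calculation from~\cite{Srinivasan}: if the $b_g$ are independent uniform bits, then $\E[(1+b_g)(1+b_{g'})]$ is larger by a factor of $10/9$ when $g=g'$ than when $g\neq g'$. We read this as a noisy equality test. After amplification, it lets a monotone Boolean sum pass a noisy copy of the exponent vector to each of the $r^2$ linear forms. A dynamic program evaluates $\Phi$ on these copies, and we correct for the noise exactly.

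\section{Defining the hard polynomial}

\paragraph{Notation.}
We assume that $n$ is sufficiently large; for smaller $n$, put $P_n=\prod_i(1+x_i)$. For $S\subseteq[n]$, write $x^S=\prod_{i\in S}x_i$, and write $\coeff(x^S,P)$ for the coefficient of this monomial in $P$. A polynomial is \emph{non-negative} if all its coefficients are, and $Q\leq P$ means that $P-Q$ is non-negative. Monotone circuits have fan-in two, and their size is the number of nodes. A depth-three circuit is a sum of products of affine forms, and its size is the number of wires.

\medskip

Let $r$ and $M$ be positive integers, and put $D=r^2$. A \emph{sign sum} with parameters $(r,M)$ is a function on subsets of $[n]$ of the form
\[
\Phi(S)=\sum_{y\in[D]}Z_y(S),\qquad Z_y(S)=\phi_y\Big(\sum_{i\in S}\lambda_{y,i}\Big),
\]
where $\lambda_{y,i}\in\Z_M$ and each $\phi_y:\Z_M\to\{-1,1\}$ takes its two values equally often. To such a function we associate the polynomial
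\begin{equation}
\label{eq:defP}
P_\Phi(x_1,\ldots,x_n)=\sum_{S\subseteq[n]}\big((\Phi(S)+r)^2+r^2\big)\,x^S.
\end{equation}

We now specify the sign sum used for Theorem~\ref{thm:main}. Set
\[
m=800,\qquad r=n^{150},\qquad D=n^{300},\qquad \ell=\lceil\log_2D\rceil+1.
\]
Let $q$ be the least prime above $D$, and let $p$ be the least prime above $(nq)^m$. By Bertrand's postulate, $q\leq2D$ and $p\leq2(nq)^m$. Let $\zeta$ be the least generator of $\F_q^*$. We regard $[D]$ as a subset of $\F_q$.

For $S\subseteq[n]$ and $y\in[D]$, define
\[
f_S(Y)=\sum_{i\in S\cap[n-\ell]}Y^{i-1}\in\F_q[Y],\qquad
C_y(S)=\big(f_S(y),f_S(\zeta y),\ldots,f_S(\zeta^{m-1}y)\big)\in\F_q^m.
\]
We encode $C_y(S)$ by one integer linear form. For $a\in\F_q$, let $\langle a\rangle\in\{0,\ldots,q-1\}$ be its representative. Put
\[
w_{y,i}=\sum_{j=0}^{m-1}\big\langle(\zeta^jy)^{i-1}\big\rangle\,(nq)^j\quad(i\leq n-\ell),\qquad w_{y,i}=0\quad(i>n-\ell),
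\]
and let $L_y(S)=\sum_{i\in S}w_{y,i}$. No carries occur when this sum is formed in base $nq$. So $0\leq L_y(S)<p$, and the digits of $L_y(S)$, reduced modulo $q$, are the entries of $C_y(S)$. From now on we view $L_y(S)$ as an element of $\F_p$. We have shown that
\begin{equation}
\label{eq:determines}
L_y(S)=L_y(S')\quad\Longrightarrow\quad C_y(S)=C_y(S').
\end{equation}

The set $[n]\setminus[n-\ell]$ has $2^{\ell-1}\geq D$ subsets of odd size. Let $T_1,\ldots,T_D$ be the first $D$ of them in lexicographic order. Let $\theta:\F_p\to\{-1,1\}$ equal $1$ on $\{0,\ldots,(p-1)/2\}$ and $-1$ elsewhere. Define
\begin{equation}
\label{eq:defZ}
Z_y(S)=(-1)^{|S\cap T_y|}\,\theta\big(L_y(S)^3\big),\qquad \Phi_n=\sum_{y\in[D]}Z_y,\qquad P_n=P_{\Phi_n}.
\end{equation}
Then $\Phi_n$ is a sign sum with $M=2p$. Indeed, identify $\Z_{2p}$ with $\Z_p\times\Z_2$, and take $\lambda_{y,i}=(w_{y,i},\one[i\in T_y])$ and $\phi_y(u,v)=(-1)^v\theta(u^3)$.

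The numbers $r,q,p$ are $n^{O(1)}$, so all these objects can be computed in polynomial time. The coefficients of $P_n$ are integers between $D$ and $5D^2$. The next two lemmas give items 1 and 2 of Theorem~\ref{thm:main}.

\begin{lemma}
\label{lem:mvnp}
Let $\Phi$ be a sign sum with $r,M\leq n^{O(1)}$. Then
\[
P_\Phi=\sum_{b\in\{0,1\}^{\mathrm{poly}(n)}}G(b)\prod_{i\in[n]}\big(G_{i,0}(b)+x_i\,G_{i,1}(b)\big),
\]
where $G$ and all the $G_{i,0},G_{i,1}$ have degree $n^{O(1)}$ and monotone circuits of size $n^{O(1)}$. In particular, any sequence of such polynomials $P_\Phi$ is in $\MVNP$.
\end{lemma}

\begin{proof}
Let $K$ be the least integer with $(10/9)^K\geq4nM+1$. Introduce a variable $b_{y,i,g,k}$ for all $y\in[D]$, $i\in[n]$, $g\in\Z_M$ and $k\in[K]$, and put
\[
B_{y,i,g}=\prod_{k\in[K]}(1+b_{y,i,g,k}).
\]
For a uniformly random Boolean assignment $b$, the expectation of $B_{y,i,g}B_{y,i,g'}$ is $(5/2)^K$ if $g=g'$, and $(9/4)^K$ otherwise. We can write this as
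\begin{equation}
\label{eq:channel}
\E_b[B_{y,i,g}B_{y,i,g'}]=\kappa\Big(\eta\cdot\one[g=g']+\frac{1-\eta}{M}\Big),
\end{equation}
where
\[
\kappa=(9/4)^K\big((10/9)^K-1+M\big),\qquad \eta=\frac{(10/9)^K-1}{(10/9)^K-1+M}\geq1-\frac1{4n}.
\]
Let $\rho=\eta^n\geq3/4$. Since $\rho^{-2}<2$, the function
\[
\psi(j)=(j/\rho+r)^2+r^2(2-\rho^{-2})
\]
is positive everywhere. Define
\[
G_{i,0}=\prod_{y}B_{y,i,0},\qquad G_{i,1}=\prod_yB_{y,i,\lambda_{y,i}},
\]
\[
G'=\sum_{u\in\Z_M^{[D]\times[n]}}\psi\Big(\sum_y\phi_y\Big(\sum_iu_{y,i}\Big)\Big)\prod_{y,i}B_{y,i,u_{y,i}}.
\]

These polynomials have degree at most $DnK$, and the $G_{i,0},G_{i,1}$ clearly have small monotone circuits. To compute $G'$, use a dynamic program that chooses the $u_{y,i}$ in lexicographic order of $(y,i)$. Its state consists of the partial sum of the current row, which lies in $\Z_M$, and the sum of the signs of the completed rows, which is an integer in $[-D,D]$. The transition that chooses $u_{y,i}=g$ has weight $B_{y,i,g}$. A final state whose signs sum to $j$ has weight $\psi(j)$. This is a monotone circuit of polynomial size.

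Let $Q=G'\prod_i(G_{i,0}+x_iG_{i,1})$, and fix $S\subseteq[n]$. Different pairs $(y,i)$ use disjoint sets of $b$-variables. So (\ref{eq:channel}) gives
\[
\coeff\Big(x^S,\E_b[Q]\Big)=\kappa^{Dn}\,\E\Big[\psi\Big(\sum_y\tilde Z_y\Big)\Big],\qquad \tilde Z_y=\phi_y\Big(\sum_i\mathbf{u}_{y,i}\Big).
\]
Here the $\mathbf{u}_{y,i}$ are independent. Each one keeps the value $\one[i\in S]\lambda_{y,i}$ with probability $\eta$, and is otherwise resampled uniformly from $\Z_M$.

With probability $\rho$, no entry of row $y$ is resampled, and then $\tilde Z_y=Z_y(S)$. Otherwise the sum of the row is uniform, and $\tilde Z_y$ has conditional mean $0$. Thus the $\tilde Z_y$ are independent signs with means $\rho Z_y(S)$. Their sum has mean $\rho\Phi(S)$ and variance $r^2(1-\rho^2)$. Hence
\[
\E\Big[\psi\Big(\sum_y\tilde Z_y\Big)\Big]=(\Phi(S)+r)^2+r^2(\rho^{-2}-1)+r^2(2-\rho^{-2})=\coeff(x^S,P_\Phi).
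\]
The lemma follows with $G=\kappa^{-Dn}2^{-DnMK}G'$.
\end{proof}

The second upper bound uses Ben-Or's interpolation trick (see~\cite{SY}).

\begin{lemma}
\label{lem:depth3}
Let $\Phi$ be a sign sum with $r,M\leq n^{O(1)}$. Then $P_\Phi$ is a rational linear combination of $n^{O(1)}$ polynomials of the form $\prod_{i\in[n]}(1+a_ix_i)$ with $a_i\in\Z$.
\end{lemma}

\begin{proof}
The coefficient of $x^S$ is $\sum_{y,y'}Z_y(S)Z_{y'}(S)+2r\sum_yZ_y(S)+2r^2$. We treat each of these $D^2+D+1$ terms separately. A term involves at most two indices $y,y'$. Represent elements of $\Z_M$ by $0,\ldots,M-1$, and put $e_i=\lambda_{y,i}+nM\lambda_{y',i}$. The integer $e(S)=\sum_{i\in S}e_i$ is less than $W=(nM)^2$, and it determines $Z_y(S)$ and $Z_{y'}(S)$. So the term equals $F(e(S))$ for some $F:\{0,\ldots,W-1\}\to\Z$.

Solving a Vandermonde system gives rationals $c_1,\ldots,c_W$ with $F(j)=\sum_{a=1}^Wc_aa^j$ for $0\leq j<W$. Then
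\[
\sum_{S\subseteq[n]}F(e(S))\,x^S=\sum_{a=1}^Wc_a\prod_{i\in[n]}(1+a^{e_i}x_i).\qedhere
\]
\end{proof}

Given the sign sum, the constructions in both lemmas run in polynomial time.

\section{The lower bound}

This section proves item 3 of Theorem~\ref{thm:main} in the following form.

\begin{theorem}
\label{thm:lbd}
For all sufficiently large $n$, every monotone circuit for $P_n$ has size at least $2^n/n^{10^6}$.
\end{theorem}

We begin with the decomposition (\ref{eq:outline}). For a non-negative polynomial $g$, let $\|g\|_1$ be the sum of its coefficients and $\|g\|_\infty$ the largest of them. Say that $g$ is \emph{$t$-spread} if $\|g\|_1>t\|g\|_\infty$. In particular, the zero polynomial is not $t$-spread.

\begin{lemma}
\label{lem:decomp}
Let $t\geq2$, and suppose that $P$ is computed by a monotone circuit of size $s$. Then $P=\sum_jg_jh_j+R$, where the sum is finite, all the $g_j,h_j$ are non-negative and $t$-spread, and $R$ is non-negative with
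\[
\|R\|_1\leq s\,t^3\,\|P\|_\infty.
\]
\end{lemma}

\begin{proof}
Non-negative polynomials satisfy $\|gh\|_1=\|g\|_1\|h\|_1$ and $\|gh\|_\infty\geq\|g\|_\infty\|h\|_\infty$. So if $Q\leq P$ is a product of $k$ non-negative polynomials, none of them $t$-spread, then
\begin{equation}
\label{eq:light}
\|Q\|_1\leq t^k\|Q\|_\infty\leq t^k\|P\|_\infty.
\end{equation}
If $P$ is not $t$-spread, take $R=P$. Assume now that it is.

Let $g_v$ be the polynomial computed at node $v$. We maintain a non-negative polynomial $h_v$ for each node, a list $\mc L$ of pairs of $t$-spread polynomials, and a non-negative polynomial $R$, such that
\begin{equation}
\label{eq:invariant}
P=\sum_vg_vh_v+\sum_{(g,h)\in\mc L}gh+R,\qquad\text{and $h_v=0$ unless $g_v$ is $t$-spread.}
\end{equation}
At the start, $h_v=1$ at the output node, $h_v=0$ elsewhere, $\mc L$ is empty and $R=0$.

Visit the nodes in an order in which each gate precedes its inputs. If $h_v=0$ when $v$ is visited, do nothing. Otherwise $g_v$ is $t$-spread, so $v$ is not a leaf. Let $u,u'$ be its inputs. Apply the appropriate rule below, and then set $h_v=0$.
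\begin{enumerate}
\item If $h_v$ is $t$-spread, append $(g_v,h_v)$ to $\mc L$.
\item If $h_v$ is not $t$-spread and $g_v=g_u+g_{u'}$, treat the two inputs in turn. For the input $u$, add $h_v$ to $h_u$ if $g_u$ is $t$-spread, and otherwise add $g_uh_v$ to $R$. Do the same for $u'$.
\item If $h_v$ is not $t$-spread and $g_v=g_ug_{u'}$, check whether one of the two factors is $t$-spread. If one is, say $g_u$, add $g_{u'}h_v$ to $h_u$. If neither is, add $g_ug_{u'}h_v$ to $R$.
\end{enumerate}
Each step preserves (\ref{eq:invariant}), so every polynomial added to $R$ is at most $P$. By (\ref{eq:light}), a step increases $\|R\|_1$ by at most $\max(2t^2,t^3)\|P\|_\infty=t^3\|P\|_\infty$. Once $v$ has been visited, $h_v$ stays zero. So after at most $s$ steps, (\ref{eq:invariant}) is the required decomposition.
\end{proof}

A \emph{$t$-spread pair} is a pair $(\bS_1,\bS_2)$ of independent random subsets of $[n]$ that are always disjoint, and each of which takes any given value with probability at most $1/t$. We write $\E_S$ for the average over all $S\subseteq[n]$.

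\begin{corollary}
\label{cor:criterion}
Let $\Phi$ be a sign sum with parameters $(r,M)$, let $\Delta=\max_S|\Phi(S)|$, and let $t\geq2$. Suppose that
\begin{itemize}
\item $\E_S[\Phi]=0$, $\E_S[\Phi^2]=r^2$ and $\E_S[\Phi^3]\geq0$, and
\item $\E[\Phi(\bS_1\cup\bS_2)]\leq r/3$ for every $t$-spread pair $(\bS_1,\bS_2)$.
\end{itemize}
Then every monotone circuit for $P_\Phi$ has size at least $\frac{2^n}{5}\big(\frac{r}{t\Delta}\big)^3$.
\end{corollary}

\begin{proof}
For a multilinear polynomial $Q$, let $\Lambda(Q)=\sum_S\coeff(x^S,Q)\,(\Phi(S)-r/3)$. By the first hypothesis,
\[
\Lambda(P_\Phi)=2^n\E_S\big[(\Phi^2+2r\Phi+2r^2)(\Phi-r/3)\big]=2^n\Big(\E_S[\Phi^3]+r^3\Big)\geq2^nr^3.
\]

Given a monotone circuit of size $s$, decompose $P_\Phi$ by Lemma~\ref{lem:decomp}. There are no cancellations. So $R$ is multilinear, and each $g_j,h_j$ are multilinear polynomials in disjoint sets of variables. Choose $\bS_1$ and $\bS_2$ independently, with probabilities proportional to the coefficients of $g_j$ and of $h_j$. This is a $t$-spread pair, so
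\[
\Lambda(g_jh_j)=\|g_j\|_1\|h_j\|_1\big(\E[\Phi(\bS_1\cup\bS_2)]-r/3\big)\leq0.
\]
The second moment gives $\Delta\geq r$, and hence $\|P_\Phi\|_\infty\leq5\Delta^2$. Therefore
\[
2^nr^3\leq\Lambda(P_\Phi)\leq\Lambda(R)\leq\Delta\|R\|_1\leq5s\,t^3\Delta^3.\qedhere
\]
\end{proof}

For the rest of this section, the parameters are those in the definition of $\Phi_n$, and
\[
t=q^{m+1}2^\ell,\qquad N=\lceil p^{0.49}\rceil.
\]
Theorem~\ref{thm:lbd} now reduces to the following statement.

\begin{lemma}
\label{lem:main}
The function $\Phi_n$ has these properties.
\begin{enumerate}
\item $\E_S[\Phi_n]=\E_S[\Phi_n^3]=0$ and $\E_S[\Phi_n^2]=r^2$.
\item $|\E[\Phi_n(\bS_1\cup\bS_2)]|\leq r/3$ for every $t$-spread pair $(\bS_1,\bS_2)$.
\end{enumerate}
\end{lemma}

Indeed, $|\Phi_n|\leq r^2$, so Corollary~\ref{cor:criterion} then gives the lower bound $2^n/(5r^3t^3)$. Since $t=O(D^{802})=O(n^{240600})$, the denominator is $O(n^{722250})$.

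The proof of Lemma~\ref{lem:main} has two ingredients. The first says that the forms $L_y$ rarely take values of large probability. Its proof is the list-recovery argument of~\cite{PV,GR,GUV}, which we give in full for our parameters.

\begin{lemma}
\label{lem:condense}
Let $\bS$ be a random subset of $[n]$ that takes each value with probability at most $1/t$. For $y\in[D]$, let $H_y=\{u\in\F_p:\Pr[L_y(\bS)=u]>1/N\}$. Then
\[
\sum_{y\in[D]}\Pr[L_y(\bS)\in H_y]\leq800\,n^{149}+1.
\]
\end{lemma}

\begin{proof}
Each $H_y$ has fewer than $N$ elements. By (\ref{eq:determines}), the set
\[
\mc H=\{(y,C_y(S)):y\in[D],\ S\subseteq[n],\ L_y(S)\in H_y\}\subseteq\F_q^{m+1}
\]
has at most $DN$ elements. Put $d=n^{148}$. Since $p=O(n^{301\cdot800})$, we have $N=O(n^{117992})$ and $DN=O(n^{118292})$. This is less than $d^{m+1}=n^{118548}$. Hence some non-zero polynomial $Q(Y,Y_0,\ldots,Y_{m-1})$ over $\F_q$, of degree less than $d$ in each variable, vanishes on $\mc H$.

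Call $S$ \emph{bad} if $L_y(S)\in H_y$ for at least $dmn$ values of $y$. For a bad set $S$, the univariate polynomial
\begin{equation}
\label{eq:composed}
Q\big(Y,f_S(Y),f_S(\zeta Y),\ldots,f_S(\zeta^{m-1}Y)\big)
\end{equation}
has at least $dmn$ roots. Its degree is at most $(d-1)(1+m(n-1))<dmn$, so it is zero.

Let $\omega$ be a root of $Y^{q-1}-\zeta$ in an extension of $\F_q$. Then $\omega^{q^j}=\zeta^j\omega$ for all $j\geq0$. So $\omega$ has $q-1$ distinct conjugates, and its degree over $\F_q$ is $q-1$. Also $f_S(\zeta^j\omega)=f_S(\omega)^{q^j}$. Substituting $Y=\omega$ in (\ref{eq:composed}) shows that, for every bad $S$, the element $f_S(\omega)$ is a root of
\[
Q^*(X)=Q\big(\omega,X,X^q,\ldots,X^{q^{m-1}}\big).
\]
Because $d<q-1$, the polynomial $Q(\omega,Y_0,\ldots,Y_{m-1})$ is non-zero, and the substitution $Y_j=X^{q^j}$ sends its monomials to distinct powers of $X$ of degree less than $q^m$. So $Q^*$ is non-zero and has fewer than $q^m$ roots.

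Since $\deg f_S<q-1$, the value $f_S(\omega)$ determines $f_S$, and hence determines $S\cap[n-\ell]$. There are therefore at most $q^m2^\ell$ bad sets, and $\bS$ is bad with probability at most $1/q$. The expected number of $y$ with $L_y(\bS)\in H_y$ is thus at most $dmn+D/q\leq800n^{149}+1$.
\end{proof}

The second ingredient is a character sum estimate. It rests on the following special case of the incidence theorem of Stevens and de Zeeuw.

\begin{lemma}[\cite{SdZ}, Theorem 3]
\label{lem:incidence}
There is an absolute constant $c$ such that, for every prime $p$ and every $k\leq p$, a set of at most $k$ points and a set of at most $k$ lines in $\F_p^2$ have at most $ck^{22/15}$ incidences.
\end{lemma}

The next two lemmas follow Bourgain's analysis of his two-source extractor~\cite{Bourgain}, with the phase $uv+u^2v^2$ replaced by $(u+v)^3$. For $U\subseteq\F_p$ and $z=(z_1,z_2)\in\F_p^2$, let $J_U(z)$ be the number of triples $(u_1,u_2,u_3)\in U^3$ with
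\begin{equation}
\label{eq:system}
u_1+u_2-u_3=z_1,\qquad u_1^2+u_2^2-u_3^2=z_2.
\end{equation}

\begin{lemma}
\label{lem:energy}
If $|U|=N$, then $\sum_zJ_U(z)^2=O(N^{59/15})$.
\end{lemma}

\begin{proof}
Given $z$ and $u_3$, the equations (\ref{eq:system}) determine $u_1+u_2$ and $u_1u_2$, because $p$ is odd. At most two ordered pairs have a given sum and product. So $J_U(z)\leq2N$.

Let $\mc P=\{(u_1+u_2,u_1u_2):u_1,u_2\in U\}$. Eliminating $u_3$ from (\ref{eq:system}) shows that the point $(u_1+u_2,u_1u_2)$ lies on the line
\[
\{(X,Y):2Y=2z_1X-z_1^2-z_2\}.
\]
So $J_U(z)$ is at most twice the number of points of $\mc P$ on this line. Distinct $z$ give distinct lines.

Let $\mc Z$ consist of $N^2$ vectors $z$ with the largest values of $J_U(z)$. Since $|\mc P|\leq N^2\leq p$, Lemma~\ref{lem:incidence} gives $\sum_{z\in\mc Z}J_U(z)\leq2cN^{44/15}$. It follows that $J_U(z)\leq2cN^{14/15}$ for all $z\notin\mc Z$. Using $\sum_zJ_U(z)=N^3$, we get
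\[
\sum_zJ_U(z)^2\leq2N\cdot2cN^{44/15}+2cN^{14/15}\cdot N^3=6cN^{59/15}.\qedhere
\]
\end{proof}

Write $e_p(u)=\exp(2\pi\sqrt{-1}\,u/p)$.

\begin{lemma}
\label{lem:cube}
Let $\alpha_1,\alpha_2:\F_p\to\mathbb{R}$ satisfy $\sum_u|\alpha_j(u)|\leq1$ and $\max_u|\alpha_j(u)|\leq1/N$ for $j=1,2$. Then for every $\xi\in\F_p^*$,
\[
\Big|\sum_{u,v\in\F_p}\alpha_1(u)\alpha_2(v)\,e_p\big(\xi(u+v)^3\big)\Big|=O(p^{-1/800}),
\]
where the implied constant is absolute.
\end{lemma}

\begin{proof}
The vertices of the polytope $\{a\in[0,1/N]^{\F_p}:\sum_ua(u)\leq1\}$ are the vectors $\one_U/N$ with $|U|\leq N$. Write $|\alpha_1|$ and $|\alpha_2|$ as convex combinations of vertices, and absorb their signs and the factors $e_p(\xi u^3)$, $e_p(\xi v^3)$ into the weights. It then suffices to bound
\[
\sigma=\Big|\E_{u\in U,\,v\in V}\big[a_1(u)a_2(v)\,e_p\big(3\xi(u^2v+uv^2)\big)\big]\Big|
\]
for sets $U,V$ of size exactly $N$ and complex weights with $|a_1|,|a_2|\leq1$. (A smaller set is padded with elements of weight zero.)

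Let $F(v)=\E_{u\in U}[a_1(u)e_p(3\xi(u^2v+uv^2))]$. By Jensen's inequality,
\[
\sigma^3\leq\E_{v\in V}\big[|F(v)|^3\big]=\E_{v\in V}\big[\tau(v)F(v)^2\overline{F(v)}\big]
\]
for suitable numbers $\tau(v)$ of modulus $1$. Expand $F^2\overline F$ and group the triples $(u_1,u_2,u_3)$ according to (\ref{eq:system}). This gives
\[
\sigma^3\leq\sum_{z\in\F_p^2}\frac{J_U(z)}{N^3}\,|F_1(z)|,\qquad F_1(z)=\E_{v\in V}\big[\tau(v)\,e_p\big(3\xi(z_2v+z_1v^2)\big)\big].
\]
The weights $J_U(z)/N^3$ sum to $1$. So we may apply Jensen's inequality again and expand $|F_1(z)|^3$ in the same way, obtaining
\[
\sigma^9\leq\sum_z\frac{J_U(z)}{N^3}|F_1(z)|^3=\sum_{z,z'\in\F_p^2}\mu_1(z)\mu_2(z')\,e_p\big(3\xi(z_2z_1'+z_1z_2')\big)
\]
for complex weights with $|\mu_1|\leq J_U/N^3$ and $|\mu_2|\leq J_V/N^3$.

Since $3\xi\neq0$, the $p^2\times p^2$ matrix of this bilinear form is $p$ times a unitary matrix. By Lemma~\ref{lem:energy},
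\[
\sigma^9\leq p\,\|\mu_1\|_2\|\mu_2\|_2=O\big(p\,N^{59/15-6}\big)=O\big(p\,N^{-31/15}\big).
\]
Finally, $0.49\cdot31/15>1.012$, so $\sigma=O(p^{-0.012/9})=O(p^{-1/750})$.
\end{proof}

We now combine the two ingredients.

\begin{proof}[Proof of Lemma~\ref{lem:main}]
For item 1, fix $S\cap[n-\ell]$ and let the rest of $S$ be uniformly random. This fixes every $L_y(S)$, so $Z_y(S)$ is a fixed sign times $(-1)^{|S\cap T_y|}$. The sets $T_y$ are distinct, so the $Z_y$ are orthonormal and $\E_S[\Phi_n^2]=D=r^2$. The sets $T_y$ have odd size, so complementing $S$ within $[n]\setminus[n-\ell]$ negates $\Phi_n(S)$. Hence the odd moments vanish.

For item 2, let $H_{y,1}$ and $H_{y,2}$ be the sets that Lemma~\ref{lem:condense} associates with $\bS_1$ and $\bS_2$. Put
\[
\varepsilon_y=\Pr[L_y(\bS_1)\in H_{y,1}]+\Pr[L_y(\bS_2)\in H_{y,2}].
\]
Fix $y$. For $j=1,2$, define
\[
\alpha_j(u)=\one[u\notin H_{y,j}]\cdot\E\big[(-1)^{|\bS_j\cap T_y|}\,\one[L_y(\bS_j)=u]\big].
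\]
These functions satisfy the hypotheses of Lemma~\ref{lem:cube}. As $\bS_1$ and $\bS_2$ are disjoint, (\ref{eq:defZ}) gives
\[
Z_y(\bS_1\cup\bS_2)=(-1)^{|\bS_1\cap T_y|}(-1)^{|\bS_2\cap T_y|}\,\theta\big((L_y(\bS_1)+L_y(\bS_2))^3\big).
\]
As they are also independent,
\begin{equation}
\label{eq:onesign}
\big|\E[Z_y(\bS_1\cup\bS_2)]\big|\leq\varepsilon_y+\Big|\sum_{u,v}\alpha_1(u)\alpha_2(v)\,\theta\big((u+v)^3\big)\Big|.
\end{equation}

Write $\theta(u)=\sum_{|\xi|<p/2}\hat\theta(\xi)e_p(\xi u)$. Then $\hat\theta(0)=1/p$. For $\xi\neq0$, summing a geometric series gives
\[
|\hat\theta(\xi)|\leq\frac{2}{p\,|\sin(\pi\xi/p)|}\leq\frac1{|\xi|}.
\]
By Lemma~\ref{lem:cube}, the last term of (\ref{eq:onesign}) is therefore $O(p^{-1/800}\log p)$. Since $p^{1/800}>nq>nD$ and $\log p=O(\log n)$, this is at most $1/D$ for large $n$.

Summing (\ref{eq:onesign}) over $y$ and applying Lemma~\ref{lem:condense}, we conclude that
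\[
\big|\E[\Phi_n(\bS_1\cup\bS_2)]\big|\leq2(800n^{149}+1)+1\leq n^{150}/3=r/3.\qedhere
\]
\end{proof}

This proves Theorem~\ref{thm:lbd}. Together with Lemmas~\ref{lem:mvnp} and~\ref{lem:depth3}, it proves Theorem~\ref{thm:main}.

\section{Two variants}

\begin{proof}[Proof of Theorem~\ref{thm:random}]
We use a random sign sum with $M=2$. Set $t=72n$, $r=\lceil2t^2\sqrt n\rceil$ and $D=r^2$. Choose $T_1,\ldots,T_D\subseteq[n]$ independently and uniformly, and let $\chi_y(S)=(-1)^{|S\cap T_y|}$. For each $S\neq\emptyset$, Hoeffding's inequality shows that
\begin{equation}
\label{eq:bias}
\Big|\sum_y\chi_y(S)\Big|\leq D/t^2
\end{equation}
fails with probability at most $2e^{-D/(2t^4)}\leq2e^{-2n}$. Also, the $T_y$ are distinct and non-empty with probability $1-o(1)$. So we can fix distinct non-empty $T_y$ such that (\ref{eq:bias}) holds for all $S\neq\emptyset$.

Now choose independent uniform signs $\gamma_y$, and let $\Phi=\sum_y\gamma_y\chi_y$. For every choice of signs, $\E_S[\Phi]=0$ and $\E_S[\Phi^2]=r^2$. By Hoeffding's inequality and a union bound, $\max_S|\Phi(S)|\leq2r\sqrt n$ except with probability $2^{n+1}e^{-2n}$.

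Consider a $t$-spread pair in which each $\bS_j$ is uniform on exactly $t$ sets. Then $\bS_1\cup\bS_2$ is uniform on $t^2$ distinct sets. Put $a_y=\E[\chi_y(\bS_1\cup\bS_2)]$. Expand $\sum_ya_y^2$ over pairs of these $t^2$ sets. The diagonal pairs contribute $D/t^2$, and by (\ref{eq:bias}) the others contribute at most $D/t^2$. So $\sum_ya_y^2\leq2r^2/t^2$, and Hoeffding's inequality gives
\[
\Pr_\gamma\Big[\Big|\sum_y\gamma_ya_y\Big|>r/3\Big]\leq2e^{-t^2/36}=2e^{-2nt}.
\]
There are at most $2^{2nt}$ such pairs. Hence some choice of signs satisfies both $\max_S|\Phi(S)|\leq2r\sqrt n$ and $|\E[\Phi(\bS_1\cup\bS_2)]|\leq r/3$ for all of them.

A distribution with all probabilities at most $1/t$ is a convex combination of uniform distributions on $t$-element subsets of its support. So the last inequality holds for every $t$-spread pair. Replacing $\Phi$ by $-\Phi$ if necessary, we also have $\E_S[\Phi^3]\geq0$. Corollary~\ref{cor:criterion} now gives the lower bound $2^n/(5(2t\sqrt n)^3)=\Omega(2^n/n^{9/2})$ for $P_\Phi$. Lemmas~\ref{lem:mvnp} and~\ref{lem:depth3} give the upper bounds.
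\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
We apply the padding argument of~\cite{CFMSY} to $P_n$. Let $a$ be the largest integer with $k2^a\leq\nu$, and put $n=ka$. Split $[n]$ into blocks $I_1,\ldots,I_k$ of size $a$, and introduce a variable $z_{j,S}$ for each $j\in[k]$ and $S\subseteq I_j$. Let $P^*$ be the image of $P_n$ under the linear map
\[
x^S\longmapsto\prod_{j\in[k]}z_{j,S\cap I_j}.
\]
Then $P^*$ is multilinear of degree $k$ in at most $\nu$ variables. The map sends a product $\prod_{i\in[n]}(\beta_i+\beta_i'x_i)$ to
\[
\prod_{j\in[k]}\ \sum_{S\subseteq I_j}z_{j,S}\prod_{i\in S}\beta_i'\prod_{i\in I_j\setminus S}\beta_i.
\]
Applying this to the expressions in Lemmas~\ref{lem:mvnp} and~\ref{lem:depth3} gives both upper bounds, with size $\nu\cdot n^{O(1)}$.

Conversely, the substitution $z_{j,S}=x^S$ turns a monotone circuit for $P^*$ into one for $P_n$, using $O(\nu)$ extra nodes. By Theorem~\ref{thm:lbd}, $P^*$ requires monotone size at least $2^n/n^{10^6}-O(\nu)$. The theorem follows, since $2^n\geq(\nu/2k)^k$, $n\leq k\log_2\nu$ and $k\geq2$.
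\end{proof}

\begin{thebibliography}{99}

\bibitem{BDT}
A.~Ben-Aroya, D.~Doron, and A.~Ta-Shma.
An efficient reduction from two-source to non-malleable extractors: achieving near-logarithmic min-entropy.
In {\em STOC}, 2017.

\bibitem{Bourgain}
J.~Bourgain.
More on the sum-product phenomenon in prime fields and its applications.
{\em Int. J. Number Theory}, 1(1):1--32, 2005.

\bibitem{CFMSY}
B.~Cavalar, T.~B. Fabris, P.~Mukhopadhyay, S.~Srinivasan, and A.~Yehudayoff.
Negations are powerful even in small depth.
In {\em STOC}, 2026. arXiv:2512.19515.

\bibitem{CDGM}
A.~Chattopadhyay, R.~Datta, U.~Ghosal, and P.~Mukhopadhyay.
Monotone complexity of spanning tree polynomial re-visited.
In {\em ITCS}, 2022. arXiv:2109.06941.

\bibitem{CDM}
A.~Chattopadhyay, R.~Datta, and P.~Mukhopadhyay.
Lower bounds for monotone arithmetic circuits via communication complexity.
In {\em STOC}, 2021.

\bibitem{CZ}
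E.~Chattopadhyay and D.~Zuckerman.
Explicit two-source extractors and resilient functions.
{\em Ann. of Math.}, 189(3):653--705, 2019.

\bibitem{GS}
S.~B. Gashkov and I.~S. Sergeev.
A method for deriving lower bounds for the complexity of monotone arithmetic circuits computing real polynomials.
{\em Sb. Math.}, 203(10):1411--1447, 2012.

\bibitem{GR}
V.~Guruswami and A.~Rudra.
Explicit codes achieving list decoding capacity: error-correction with optimal redundancy.
{\em IEEE Trans. Inform. Theory}, 54(1):135--150, 2008.

\bibitem{GUV}
V.~Guruswami, C.~Umans, and S.~Vadhan.
Unbalanced expanders and randomness extractors from Parvaresh--Vardy codes.
{\em J. ACM}, 56(4), 2009.

\bibitem{HY}
P.~Hrube\v{s} and A.~Yehudayoff.
Formulas are exponentially stronger than monotone circuits in non-commutative setting.
In {\em CCC}, 2013.

\bibitem{JS}
M.~Jerrum and M.~Snir.
Some exact complexity results for straight-line computations over semirings.
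{\em J. ACM}, 29(3):874--897, 1982.

\bibitem{Li}
X.~Li.
Two source extractors for asymptotically optimal entropy, and (many) more.
In {\em FOCS}, 2023.

\bibitem{PV}
F.~Parvaresh and A.~Vardy.
Correcting errors beyond the Guruswami--Sudan radius in polynomial time.
In {\em FOCS}, 2005.

\bibitem{RY}
R.~Raz and A.~Yehudayoff.
Multilinear formulas, maximal-partition discrepancy and mixed-sources extractors.
{\em J. Comput. Syst. Sci.}, 77(1):167--190, 2011.

\bibitem{Schnorr}
C.-P. Schnorr.
A lower bound on the number of additions in monotone computations.
{\em Theoret. Comput. Sci.}, 2(3):305--315, 1976.

\bibitem{SY}
A.~Shpilka and A.~Yehudayoff.
Arithmetic circuits: a survey of recent results and open questions.
{\em Found. Trends Theor. Comput. Sci.}, 5(3--4):207--388, 2010.

\bibitem{Srinivasan}
S.~Srinivasan.
Strongly exponential separation between monotone VP and monotone VNP.
{\em ACM Trans. Comput. Theory}, 12(4), 2020. arXiv:1903.01630.

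\bibitem{SdZ}
S.~Stevens and F.~de Zeeuw.
An improved point-line incidence bound over arbitrary fields.
{\em Bull. Lond. Math. Soc.}, 49(5):842--858, 2017. arXiv:1609.06284.

\bibitem{Valiant}
L.~G. Valiant.
Completeness classes in algebra.
In {\em STOC}, pages 249--261, 1979.

\bibitem{Valiantneg}
L.~G. Valiant.
Negation can be exponentially powerful.
{\em Theoret. Comput. Sci.}, 12:303--314, 1980.

\bibitem{Yehudayoff}
A.~Yehudayoff.
Separating monotone VP and VNP.
In {\em STOC}, pages 425--429, 2019.

\end{thebibliography}

\end{document}
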